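\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An elementary proof of uniqueness for the measure valued filtering equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
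\maketitle

\begin{abstract}
Crisan and Pardoux proved that the Zakai and Kushner--Stratonovich equations have unique measure valued solutions when the coefficients depend on the observation, the noises are correlated, and the observation noise may degenerate. Their proof uses the Sobolev regularity of a system of backward stochastic partial differential equations. We give a short, self-contained proof, in which the dual object is an explicit deterministic recursion. It needs no derivatives of the coefficients and no moment condition on the solutions.
\end{abstract}

\section{Introduction}

In nonlinear filtering one observes a process $Y$ and seeks the conditional law of a hidden process $X$, called the signal. This law solves the Kushner--Stratonovich equation, and a random multiple of it solves the Zakai equation, which is linear. These equations characterize the filter once one knows that they have no other measure valued solution. We refer to \cite{BC} for the classical theory.

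Crisan and Pardoux \cite{CP} study a model in which the coefficients depend on the current observation, the observation noise also drives the signal, and the diffusion matrix of the observation has arbitrary, variable rank. Their main theorem is the existence and uniqueness of a measure valued solution. Besides the usual Lipschitz and growth conditions, they assume that the coefficients are bounded and have more than $d/2+2$ bounded derivatives in the signal variable $x\in\R^d$. They consider solutions whose total mass has a square integrable supremum. The present paper contains:

\begin{itemize}
\item A proof of their theorem, existence included, by standard It\^o calculus and Taylor's formula. No result of \cite{CP} is used, and no partial differential equation has to be solved.
\item A stronger statement at no extra cost, Theorem \ref{th:main}. The smoothness assumption and the moment condition are dropped, and only one coefficient, the function $h_2$ in \eqref{h}, has to be bounded.
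\end{itemize}

We now compare the proof with the two established methods. The first is duality with a backward equation, as in Bensoussan \cite{Ben}. When the coefficients depend on $Y$, that equation is stochastic. Accordingly, \cite{CP} extends the Sobolev theory of degenerate backward SPDEs to a system, and proves an It\^o formula for a random field integrated against a random measure. Xiong, Xu and Yang \cite{XXY} have recently used backward SPDEs to treat unbounded coefficients depending on the whole past of $Y$, with independent noises and nondegenerate observation.

The second method is the filtered martingale problem of Kurtz and Ocone \cite{KO}, developed further in \cite{Ku,KN}; see \cite{BKK,LH} for related uniqueness theorems. We take from it the idea of reducing the problem to the deterministic forward equation of the pair $(X,Y)$. The difficulty then lies in uniqueness for that equation, which is degenerate and has merely locally Lipschitz coefficients. Such uniqueness is known. The usual proof represents every solution as the marginals of a solution of the martingale problem, by the results of \cite{Ku} or by the superposition principle \cite{Fi,Tr,BRS}, and then invokes uniqueness for the stochastic differential equation, as in \cite{RZ}.

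We replace this representation theory by two short lemmas. Since the measures are nonnegative, a duality argument needs only a smooth \emph{subsolution} of the backward equation. We run the Euler scheme backwards and, at each step, minimize over the nearby points at which the coefficients may be frozen. Because of this minimum, the result can be mollified without any commutator estimate. The device is Krylov's ``shaking of the coefficients'' \cite{Kr99,Kr00}, from the numerical analysis of Bellman equations; see also Barles and Jakobsen \cite{BJ}. The pairing of smooth subsolutions with measures appears in stochastic control \cite{FV}, and the doubling of variables in Lemma \ref{le:gap} is familiar from viscosity solutions. Our contribution is to combine these ideas into a complete elementary proof.

\bigskip

Section 2 describes the model. Section 3 states the filtering equations and shows that the filter solves them. The uniqueness argument occupies the next two sections: Section 4 treats the forward equation, and Section 5 deduces Theorem \ref{th:main}. The Appendix records what we need about the pseudo-inverse.

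\section{Framework}

Let $(V,W)$ be an $\R^{\ell}\times\R^{\ell'}$-valued standard Brownian motion on a filtered space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions. The signal $X$ and the observation $Y$ take values in $\R^d$ and $\R^{d'}$, and solve
\begin{align}
\mathrm{d}X_t&=f(t,X_t,Y_t)\dd t+g(t,X_t,Y_t)\dd V_t+\bar g(t,X_t,Y_t)\dd W_t,\label{X}\\
\mathrm{d}Y_t&=h(t,X_t,Y_t)\dd t+k(t,Y_t)\dd W_t,\label{Y}
\end{align}
where
\begin{equation}\label{h}
h(t,x,y)=h_1(t,y)+k(t,y)h_2(t,x,y).
\end{equation}
All coefficients are Borel. The following two assumptions are in force throughout.

\medskip\noindent
\textbf{Assumption E.} Uniformly in $t$, the functions $f,g,\bar g,h,h_1,k$ are locally Lipschitz in $(x,y)$, and these functions and $h_2$ grow at most linearly in $(x,y)$. The initial value $(X_0,Y_0)$ is $\F_0$-measurable and square integrable.

\medskip\noindent
\textbf{Assumption U$_0$.} For each $T>0$, $h_2$ is bounded on $[0,T]\times\R^d\times\R^{d'}$.

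\begin{remark}
Assumption \textbf{E} is that of \cite{CP}. Their Assumption \textbf{U} consists of \textbf{U}$_0$ together with the boundedness, on the same sets, of $f,g,\bar g,h_1,k$ and of the $x$-derivatives of $f,g,\bar g,h$ up to some order $n>d/2+2$. In particular \textbf{U} implies \textbf{U}$_0$.
\end{remark}

Under \textbf{E}, the system has a unique strong solution, whose second moments are locally bounded in time. Put $N=d+d'$ and $z=(x,y)\in\R^N$, and write gradients as row vectors. The generator of $(X,Y)$ is
\[
L_t\Phi=\nabla\Phi\,b(t,\cdot)+\tfrac12\tr\big(\sigma\sigma^\top(t,\cdot)\nabla^2\Phi\big),
\qquad
b=\begin{pmatrix}f\\ h\end{pmatrix},\quad
\sigma=\begin{pmatrix}g&\bar g\\ 0&k\end{pmatrix}.
\]
For a function $\varphi$ of $x$ alone we set $A_t\varphi(x)=(L_t\varphi)(x,Y_t)$.

With $\mathcal N$ the class of null sets, the observation filtration is
\[
\Y_t=\bigcap_{\eps>0}\sigma(Y_s,\ s\le t+\eps)\vee\mathcal N .
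\]
The \emph{filter} $\varsigma_t$ is the conditional law of $X_t$ given $\Y_t$. We choose an adapted, probability valued version with weakly c\`adl\`ag paths, which exists by \cite[Theorem 2.24 and Corollary 2.26]{BC}. As in \cite{CP}, measures are finite and nonnegative. We write $\mu(\varphi)=\int\varphi\dd\mu$.

\section{The Filtering Equations}

We fix an arbitrary horizon $T$ and consider the equations on $[0,T)$. Define
\[
\tW_t=W_t+\int_0^th_2\dd s,\qquad
\tZ_t=\exp\Big(\int_0^th_2^\top\dd W_s+\frac12\int_0^t|h_2|^2\dd s\Big),
\]
where $h_2=h_2(s,X_s,Y_s)$. By \textbf{U}$_0$ and Girsanov's theorem, $\tP=\tZ_T^{-1}\P$ is a probability equivalent to $\P$, under which $(V,\tW)$ is an $(\F_t)$-Brownian motion on $[0,T]$. Moreover
\begin{equation}\label{ref}
\begin{gathered}
\mathrm{d}X_t=(f-\bar gh_2)\dd t+g\dd V_t+\bar g\dd\tW_t,\\
\mathrm{d}Y_t=h_1\dd t+k\dd\tW_t,\qquad
\mathrm{d}\tZ_t=\tZ_th_2^\top\dd\tW_t .
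\end{gathered}
\end{equation}
Let $\zeta$ be a c\`adl\`ag version of the martingale $\tE[\tZ_t\mid\Y_t]$. The \emph{unnormalized filter} is $\pi_t=\zeta_t\varsigma_t$. Bayes' rule gives the Kallianpur--Striebel formula
\begin{equation}\label{bayes}
\pi_t\big(\Phi(\cdot,Y_t)\big)=\tE\big[\tZ_t\Phi(X_t,Y_t)\mid\Y_t\big]
\qquad\text{whenever }\E|\Phi(X_t,Y_t)|<\infty .
\end{equation}

Let $k^+$ be the Moore--Penrose pseudo-inverse of $k$, and put
\[
Q_t=(k^+k)(t,Y_t),\qquad
B_t\varphi=\big(\nabla\varphi\,\bar g(t,\cdot,Y_t)+\varphi\,h_2^\top(t,\cdot,Y_t)\big)Q_t .
\]
We use three facts, checked in the Appendix: $Q_t$ is an orthogonal projection, $k(t,Y_t)Q_t=k(t,Y_t)$, and both $Q$ and $\int_0^\cdot Q_s\dd\tW_s$ are $(\Y_t)$-progressive. The Zakai equation is
\begin{equation}\label{Zakai}
\mathrm{d}\mu_t(\varphi)=\mu_t(A_t\varphi)\dd t+\mu_t(B_t\varphi)\dd\tW_t .
\end{equation}
With $c_t=\nu_t(B_t1)$, the Kushner--Stratonovich equation is
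\begin{equation}\label{KS}
\mathrm{d}\nu_t(\varphi)=\nu_t(A_t\varphi)\dd t+\big(\nu_t(B_t\varphi)-\nu_t(\varphi)c_t\big)\big(\mathrm{d}\tW_t-c_t^\top\dd t\big),
\qquad \nu_0(1)=1 .
\end{equation}
These are the equations of \cite{CP}. To write them in terms of $Y$, note that $Q_t\dd\tW_t=k^+(\mathrm{d}Y_t-h_1\dd t)$, and that $Q_t(\mathrm{d}\tW_t-c_t^\top\dd t)=k^+(\mathrm{d}Y_t-\nu_t(h)\dd t)$ for a probability $\nu_t$.

\begin{definition}
A \emph{solution} of \eqref{Zakai} or \eqref{KS} is a $(\Y_t)$-progressive measure valued process such that, for each $\varphi\in C_c^\infty(\R^d)\cup\{1\}$, the integrated equation holds almost surely for all $t$.
\end{definition}

The total mass of a solution is continuous, so all the integrands are locally bounded along each path. Using few test functions only strengthens the uniqueness statement. We prove existence for the larger class used in \cite{CP}.

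\begin{theorem}\label{th:ex}
The processes $\pi$ and $\varsigma$ solve \eqref{Zakai} and \eqref{KS} respectively. They satisfy these equations for every $\varphi\in C_b^{1,2}([0,\infty)\times\R^d)$, with $\partial_t+A_t$ in place of $A_t$.
\end{theorem}

\begin{proof}
By \eqref{ref}, \textbf{E} and \textbf{U}$_0$, the drift and diffusion coefficients of $R=(\tZ,\tZ X,\tZ Y)$ are bounded by $C|R|$. Stopping and Gronwall's lemma give $\sup_{t\le T}\tE|R_t|^2<\infty$. By It\^o's formula,
\[
\mathrm{d}\big(\tZ_t\varphi(t,X_t)\big)=\tZ_t(\partial_t+A_t)\varphi\dd t+\tZ_t\nabla\varphi\,g\dd V_t+\tZ_t(\nabla\varphi\,\bar g+\varphi h_2^\top)\dd\tW_t,
\]
all functions being evaluated at $(t,X_t,Y_t)$. The two stochastic integrands are bounded by $C|R_t|$. The drift has $L^1(\tP)$ norm at most $C\,\E[1+|X_t|^2+|Y_t|^2]$. Thus Lemma \ref{le:proj} below and \eqref{bayes} give the equation for $\pi$ at each $t$, and by right continuity for all $t$ simultaneously.

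Taking $\varphi=1$ shows that $\mathrm{d}\zeta_t=\zeta_t\varsigma_t(B_t1)\dd\tW_t$, with $\zeta_0=1$. Hence $\zeta$ is the process $J$ of Lemma \ref{le:norm} below for $\nu=\varsigma$. That lemma, whose proof treats each test function separately, gives the equation for $\varsigma$.
\end{proof}

For a process $H$, let $\hat H_t$ denote a $(\Y_t)$-progressive version of $\tE[H_t\mid\Y_t]$.

\begin{lemma}\label{le:proj}
Let $\mathrm{d}U_t=H^0_t\dd t+H^1_t\dd V_t+H^2_t\dd\tW_t$, where $U_0\in L^1(\F_0,\tP)$, the integrands are $(\F_t)$-progressive, $H^0\in L^1(\mathrm{d}t\otimes\tP)$ and $H^1,H^2\in L^2(\mathrm{d}t\otimes\tP)$. Then for each $t<T$,
\[
\hat U_t=\hat U_0+\int_0^t\hat H^0_s\dd s+\int_0^t\hat H^2_sQ_s\dd\tW_s\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
We use the classical device of completing a degenerate noise by an independent one. On a product extension of $(\Omega,\F,\tP)$, take an $\ell'$-dimensional Brownian motion $W'$ independent of $\F$, and set
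\[
\mathrm{d}\beta=Q\dd\tW+(I-Q)\dd W',\qquad \mathrm{d}\gamma=(I-Q)\dd\tW+Q\dd W',\qquad \beta_0=\gamma_0=0 .
\]
All $\sigma$-fields are completed. By L\'evy's theorem, $(V,\beta,\gamma)$ is a Brownian motion for $\F'_t=\F_t\vee\sigma(W'_s,\ s\le t)$. Since $kQ=k$, we have $\mathrm{d}Y=h_1(t,Y)\dd t+k(t,Y)\dd\beta$. This equation has a unique strong solution, so $(Y_s)_{s\le T}$ is measurable for $\G=\sigma(Y_0,\beta_s,\ s\le T)$. For $t<T$, therefore,
\[
\G=\Y_t\vee\sigma(\beta_s,\ s\le t)\vee\sigma(\beta_s-\beta_t,\ t\le s\le T).
\]
The third $\sigma$-field is independent of $\F'_t$. The first two are contained in $\F'_t$ and in $\Y_t\vee\sigma(W')$, and $W'$ is independent of $\F$. Hence
\begin{equation}\label{cond}
\tE[\xi\mid\G]=\tE[\xi\mid\Y_t]\qquad\text{for all }\xi\in L^1(\F_t,\tP).
\end{equation}
For square integrable $(\F_t)$-progressive $H$ of the appropriate dimensions, it follows that
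\[
\tE\Big[\int_0^tH\dd\beta\Bigm|\G\Big]=\int_0^t\hat H\dd\beta,\qquad
\tE\Big[\int_0^tH\dd(V,\gamma)\Bigm|\G\Big]=0 .
\]
Indeed, for step processes the first identity comes from \eqref{cond}, and the second holds because the increments of $(V,\gamma)$ after time $s$ are independent of $\F_s\vee\G$. The It\^o isometry extends both. Now substitute $\mathrm{d}\tW=Q\dd\beta+(I-Q)\dd\gamma$ in $U_t$, condition on $\G$, and use \eqref{cond} and $Q\dd\beta=Q\dd\tW$.
\end{proof}

The next lemma is the usual passage between the two equations.

\begin{lemma}\label{le:norm}
Let $\nu$ be a $(\Y_t)$-progressive measure valued process with continuous total mass and $\nu_0(1)=1$. Put
\[
c_t=\nu_t(B_t1),\qquad J_t=\exp\Big(\int_0^tc_s\dd\tW_s-\frac12\int_0^t|c_s|^2\dd s\Big).
\]
Then $\nu$ solves \eqref{KS} if and only if $J\nu$ solves \eqref{Zakai}. In that case $\nu_t(1)=1$ for all $t$.
\end{lemma}

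\begin{proof}
As $c=cQ$, the process $J$ is $(\Y_t)$-adapted. It\^o's product rule with $J$ and with $1/J$ shows that
\[
\mathrm{d}\nu(\varphi)=p\dd t+q\,(\mathrm{d}\tW-c^\top\dd t)
\quad\Longleftrightarrow\quad
\mathrm{d}\big(J\nu(\varphi)\big)=Jp\dd t+J\big(q+\nu(\varphi)c\big)\dd\tW .
\]
Take $p=\nu(A\varphi)$ and $q=\nu(B\varphi)-\nu(\varphi)c$. For $\varphi=1$ the second equation reads $\mathrm{d}(J\nu(1))=Jc\dd\tW=\mathrm{d}J$, whence $\nu(1)=1$.
\end{proof}

\begin{lemma}\label{le:mass}
If $\mu$ solves \eqref{Zakai} and $\mu_0(1)\le1$, then $\sup_{t<T}\mu_t(1)$ has moments of all orders under $\tP$ and $\P$, and $\mu(1)$ is a $\tP$-martingale.
\end{lemma}

\begin{proof}
We have $\mathrm{d}\mu_t(1)=\mu_t(B_t1)\dd\tW_t$, and $|\mu_t(B_t1)|\le C\mu_t(1)$ by \textbf{U}$_0$. Stopping, the Burkholder--Davis--Gundy inequality and Gronwall's lemma give the claims under $\tP$. The moments under $\P$ are finite because $\tZ_T\in L^2(\tP)$.
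\end{proof}

\section{The forward equation approach to uniqueness}

A measurable family $(m_t)_{s\le t<T}$ of measures on $\R^N$ \emph{solves the forward equation} on $[s,T)$ if
\begin{equation}\label{FP}
m_t(\Phi)=m_s(\Phi)+\int_s^tm_r(L_r\Phi)\dd r,\qquad s\le t<T,\quad \Phi\in C_c^\infty(\R^N)\cup\{1\}.
\end{equation}
The case $\Phi=1$ says that the total mass is constant. In this section we use only that $b$ and $\sigma$ are locally Lipschitz and of linear growth in $z$, uniformly in time.

\begin{theorem}\label{th:FP}
Two solutions of the forward equation on $[s,T)$ that agree at time $s$ are equal.
\end{theorem}

By shifting time and normalizing, we may assume that $s=0$ and that the solutions are probability valued. Fix $t\in(0,T)$ and a $1$-Lipschitz function $\varphi:\R^N\to[0,1]$. Take $\delta,\eps\in(0,1)$ and an integer $n\ge t$. Put $\tau=t/n\le 1$, $t_j=j\tau$, $\bar W=(V,W)$, and
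\[
\chi(z)=\max(1-\delta|z|^2,0),\qquad
\Delta_j(\xi)=\int_{t_j}^{t_{j+1}}b(r,\xi)\dd r+\int_{t_j}^{t_{j+1}}\sigma(r,\xi)\dd\bar W_r .
\]
Under $\P$, $\Delta_j(\xi)$ is Gaussian: it is an Euler step with the coefficients frozen at $\xi\in\R^N$. Define deterministic functions $u_n,\dots,u_0$ by
\begin{equation}\label{rec}
u_n=\chi\wedge\varphi,\qquad
u_j(z)=\chi(z)\wedge\min_{|\xi-z|\le\eps}\E\,u_{j+1}\big(z+\Delta_j(\xi)\big).
\end{equation}
The map $\xi\mapsto\Delta_j(\xi)$ is continuous in $L^2$. By induction, the minimum is attained, $u_j$ is continuous, and $0\le u_j\le\chi$. Finally, let $\rho_\eps$ be a smooth probability density supported in $\{|e|\le\eps\}$, and set
\[
v_j(z)=\int u_j(z+e)\rho_\eps(e)\dd e .
\]
The first lemma bounds any solution from below in terms of its initial value.

\begin{lemma}\label{le:sub}
For every probability valued solution $m$ of the forward equation,
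\[
m_0(v_0)\le m_t(\varphi)+\eps+C\sqrt\tau ,
\]
where $C$ may depend on $\delta$ and $\eps$, but not on $n$.
\end{lemma}

\begin{proof}
No constant below depends on $n$ or $j$. Since $0\le u_j\le\chi$, the smooth functions $v_j$ are supported in the ball $S=\{|z|\le\delta^{-1/2}+1\}$, and their derivatives up to order three are bounded by $C$.

Evaluate \eqref{rec} at $z+e$, with $|e|\le\eps$, and choose $\xi=z$. This gives $u_j(z+e)\le\E\,u_{j+1}(z+e+\Delta_j(z))$. Integrating against $\rho_\eps$, we obtain
\[
v_j(z)\le\E\,v_{j+1}\big(z+\Delta_j(z)\big).
\]
The vector $\Delta_j(z)$ has mean $\int_{t_j}^{t_{j+1}}b(r,z)\dd r$ and covariance $\int_{t_j}^{t_{j+1}}\sigma\sigma^\top(r,z)\dd r$. For $z\in S$ both are bounded by $C\tau$, and $\E|\Delta_j(z)|^3\le C\tau^{3/2}$. So Taylor's formula yields
\[
v_j\le v_{j+1}+\int_{t_j}^{t_{j+1}}L_rv_{j+1}\dd r+C\tau^{3/2}
\]
on $S$. Outside $S$ this inequality is trivial. Integrate it against the nonnegative measure $m_{t_j}$, and use \eqref{FP} for $v_{j+1}$:
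\begin{equation}\label{step}
m_{t_j}(v_j)\le m_{t_{j+1}}(v_{j+1})+\int_{t_j}^{t_{j+1}}(m_{t_j}-m_r)(L_rv_{j+1})\dd r+C\tau^{3/2}.
\end{equation}
For fixed $r\in[t_j,t_{j+1}]$, the function $G=L_rv_{j+1}$ is $C$-Lipschitz and supported in $S$. Its mollification $\bar G$ at scale $\sqrt\tau$ satisfies $\|G-\bar G\|_\infty\le C\sqrt\tau$ and $\sup_{r'}\|L_{r'}\bar G\|_\infty\le C/\sqrt\tau$. By \eqref{FP} for $\bar G$,
\[
|(m_{t_j}-m_r)(G)|\le 2C\sqrt\tau+\tau\cdot C/\sqrt\tau=3C\sqrt\tau .
\]
Thus \eqref{step} gives $m_{t_j}(v_j)\le m_{t_{j+1}}(v_{j+1})+C\tau^{3/2}$. Sum over $j$ and use $v_n\le\varphi+\eps$.
\end{proof}

Let $u'_j$ and $v'_j$ be the functions built in the same way from $1-\varphi$. The second lemma shows that the lower bounds for $\varphi$ and $1-\varphi$ add up to almost $1$.

\begin{lemma}\label{le:gap}
There are constants $K$, independent of $(\delta,\eps,n)$, and $K_\delta$, independent of $(\eps,n)$, such that
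\[
1-v_0(z)-v'_0(z)\le K\delta(1+|z|^2)+K_\delta\,\eps^2,\qquad z\in\R^N .
\]
\end{lemma}

\begin{proof}
For $a\in\R^N$ and deterministic integrands $p,q$, the It\^o isometry and Young's inequality give
\[
\E\Big|a+\int_{t_j}^{t_{j+1}}p\dd r+\int_{t_j}^{t_{j+1}}q\dd\bar W_r\Big|^2\le(1+\tau)|a|^2+2\int_{t_j}^{t_{j+1}}\big(|p|^2+|q|^2\big)\dd r .
\]
Suppose that $|z|,|z'|\le\delta^{-1/2}$ and $|\xi-z|,|\xi'-z'|\le\eps$. Put $\eta=z+\Delta_j(\xi)$ and $\eta'=z'+\Delta_j(\xi')$. Apply the inequality to $\eta$ and $\eta'$, using linear growth, and to $\eta-\eta'$, using the Lipschitz bound on $S$ and $|\xi-\xi'|\le|z-z'|+2\eps$. We get
\begin{equation}\label{moments}
\begin{aligned}
\E\big[1+|\eta|^2+|\eta'|^2\big]&\le e^{\lambda\tau}\big(1+|z|^2+|z'|^2\big),\\
\E\big[\eps^2+|\eta-\eta'|^2\big]&\le e^{\lambda_\delta\tau}\big(\eps^2+|z-z'|^2\big),
\end{aligned}
\end{equation}
where $\lambda\ge0$ depends only on the growth constant, and $\lambda_\delta\ge0$ only on the Lipschitz constant on $S$. Define
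\[
w_j(z,z')=\delta\,e^{\lambda(t-t_j)}\big(1+|z|^2+|z'|^2\big)+\delta^{-1}e^{\lambda_\delta(t-t_j)}\big(\eps^2+|z-z'|^2\big).
\]
We show by backward induction on $j$ that
\begin{equation}\label{claim}
1-u_j(z)-u'_j(z')\le w_j(z,z')\qquad\text{for all }z,z'\in\R^N .
\end{equation}
If $u_j(z)=\chi(z)$, the left side is at most $1-\chi(z)\le\delta|z|^2$, and \eqref{claim} holds. The same applies if $u'_j(z')=\chi(z')$. So assume that $u_j(z)<\chi(z)$ and $u'_j(z')<\chi(z')$, which forces $|z|,|z'|<\delta^{-1/2}$. If $j=n$, the left side of \eqref{claim} is
\[
\varphi(z')-\varphi(z)\le|z-z'|\le\delta+\delta^{-1}|z-z'|^2\le w_n(z,z').
\]
If $j<n$, let $\xi$ and $\xi'$ attain the minima defining $u_j(z)$ and $u'_j(z')$. By the induction hypothesis and \eqref{moments}, the left side is
\[
\E\big[1-u_{j+1}(\eta)-u'_{j+1}(\eta')\big]\le\E\,w_{j+1}(\eta,\eta')\le w_j(z,z').
\]
This proves \eqref{claim}. To finish, use it with $j=0$ at $(z+e,z+e)$, and integrate against $\rho_\eps$.
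\end{proof}

\begin{proof}[Proof of Theorem \ref{th:FP}]
Let $m$ and $m'$ be probability valued solutions with $m_0=m'_0$. Apply Lemma \ref{le:sub} to $(m,\varphi)$ and to $(m',1-\varphi)$, and then use Lemma \ref{le:gap} and $v_0,v'_0\ge0$:
\begin{align*}
m'_t(\varphi)-m_t(\varphi)&=1-m_t(\varphi)-m'_t(1-\varphi)\\
&\le m_0(1-v_0-v'_0)+2\eps+2C\sqrt\tau\\
&\le\int\min\big(1,K\delta(1+|z|^2)\big)\,m_0(\mathrm{d}z)+K_\delta\,\eps^2+2\eps+2C\sqrt\tau .
\end{align*}
Let $n\to\infty$, then $\eps\to0$, then $\delta\to0$. We find $m'_t(\varphi)\le m_t(\varphi)$, and equality follows by symmetry. The $1$-Lipschitz functions with values in $[0,1]$ determine a measure, so $m_t=m'_t$.
\end{proof}

\section{Uniqueness for the filtering equations}

Given a solution $\mu$ of the Zakai equation and an event $F$, we average $\mu_t\otimes\delta_{Y_t}$ over $F$:
\begin{equation}\label{avg}
m^F_t(\Phi)=\tE\big[\mathbf 1_F\,\mu_t\big(\Phi(\cdot,Y_t)\big)\big].
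\end{equation}

\begin{proposition}\label{pr:avg}
If $\mu$ solves \eqref{Zakai}, $\mu_0(1)\le1$, $s<T$ and $F\in\Y_s$, then $m^F$ solves the forward equation on $[s,T)$.
\end{proposition}

\begin{proof}
For $\Phi=1$, \eqref{FP} follows from Lemma \ref{le:mass}. Next let $\Phi(x,y)=\varphi(x)\psi(y)$, where $\varphi$ and $\psi$ are smooth with compact support. By \eqref{ref}, \eqref{Zakai} and It\^o's product rule, the real process $\mu_t(\varphi)\psi(Y_t)$ has drift
\[
\psi\,\mu_t(A_t\varphi)+\mu_t(\varphi)\Big(\nabla\psi\,h_1+\tfrac12\tr(kk^\top\nabla^2\psi)\Big)+\mu_t\big(\nabla\varphi\,\bar g+\varphi h_2^\top\big)Q_tk^\top\nabla\psi^\top ,
\]
with $y=Y_t$ throughout. Since $Q_tk^\top=k^\top$ and $h_1+kh_2=h$, this equals
\[
\mu_t\Big(\psi A_t\varphi+\varphi\nabla\psi\,h+\tfrac12\varphi\tr(kk^\top\nabla^2\psi)+\nabla\varphi\,\bar gk^\top\nabla\psi^\top\Big)=\mu_t\big(L_t\Phi(\cdot,Y_t)\big).
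\]
Therefore
\[
\mu_t\big(\Phi(\cdot,Y_t)\big)-\int_0^t\mu_r\big(L_r\Phi(\cdot,Y_r)\big)\dd r
\]
is a local martingale under $\tP$. It is dominated by $C\sup_{r<T}\mu_r(1)$, so it is a martingale by Lemma \ref{le:mass}. Multiplying its increment over $[s,t]$ by $\mathbf 1_F$ and taking expectations gives \eqref{FP} for this $\Phi$.

Every $\Phi\in C_c^\infty(\R^N)$ is a $C^2$ limit of finite sums of such products, with supports in a fixed compact set: approximate $\Phi$ by polynomials in $C^2$ of a large cube, and multiply by a product cutoff equal to $1$ on the support of $\Phi$. Hence \eqref{FP} extends to $\Phi$.
\end{proof}

We arrive at the main result, which contains the theorem of \cite{CP}.

\begin{theorem}\label{th:main}
Assume \textbf{E} and \textbf{U}$_0$, as is the case under \textbf{E} and \textbf{U}. Two solutions of the Zakai equation \eqref{Zakai} with the same initial value are indistinguishable. The same holds for the Kushner--Stratonovich equation \eqref{KS}. The unique solutions starting from the conditional law of $X_0$ given $\Y_0$ are $\pi$ and $\varsigma$ respectively. For every $T>0$, $\sup_{t\le T}\pi_t(1)$ is square integrable under both $\P$ and $\tP$.
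\end{theorem}

\begin{proof}
Let $\mu^1$ and $\mu^2$ solve \eqref{Zakai} with $\mu^1_0=\mu^2_0$. After dividing both by the $\Y_0$-measurable variable $1+\mu^1_0(1)$, we may assume that the initial mass is at most $1$. Define $m^{1,F}$ and $m^{2,F}$ by \eqref{avg}.

Call a pair $(s,F)$, with $s<T$ and $F\in\Y_s$, \emph{good} if $m^{1,F}_t=m^{2,F}_t$ for all $t\in[s,T)$. By Proposition \ref{pr:avg} and Theorem \ref{th:FP}, it is enough to have equality at $t=s$. Thus $(0,\Omega)$ is good. Suppose that $(s,F)$ is good, and let $F'=F\cap\{Y_r\in\Gamma\}$, where $r\in[s,T)$ and $\Gamma$ is Borel. The measure $m^{i,F'}_r$ is the restriction of $m^{i,F}_r$ to $\R^d\times\Gamma$, so $(r,F')$ is good as well.

Fix $t\in(0,T)$ and $\varphi\in C_c^\infty(\R^d)$. By induction,
\[
\tE\big[\mathbf 1_F\big(\mu^1_t(\varphi)-\mu^2_t(\varphi)\big)\big]=0
\]
for all events $F=\{Y_{r_1}\in\Gamma_1,\dots,Y_{r_p}\in\Gamma_p\}$ with $0\le r_1\le\dots\le r_p\le t$. The monotone class theorem extends this to all $F$ in $\sigma(Y_r,\ r\le t)\vee\mathcal N$. This $\sigma$-field contains $\Y_r$ for $r<t$, so $\mu^i_t(\varphi)=\lim_{r\uparrow t}\mu^i_r(\varphi)$ is measurable with respect to it. Hence $\mu^1_t(\varphi)=\mu^2_t(\varphi)$ almost surely. Using continuity in $t$ and a countable, uniformly dense subset of $C_c^\infty(\R^d)$, we conclude that $\mu^1$ and $\mu^2$ are indistinguishable.

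Now let $\nu^1$ and $\nu^2$ solve \eqref{KS} with $\nu^1_0=\nu^2_0$. By Lemma \ref{le:norm} they are probability valued, and $J^1\nu^1$ and $J^2\nu^2$ solve \eqref{Zakai} with the same initial value. So $J^1\nu^1=J^2\nu^2$. Comparing total masses gives $J^1=J^2$, and then $\nu^1=\nu^2$.

Existence is Theorem \ref{th:ex}. As the horizon was arbitrary, all these conclusions hold on $[0,\infty)$. The moment bound is Lemma \ref{le:mass}, applied with a horizon larger than $T$.
\end{proof}

\section{Appendix}

We check the three facts about $Q$ stated in Section 3. For a matrix $k$ and $\alpha>0$, put $k_\alpha=k^\top(kk^\top+\alpha I)^{-1}$. The singular value decomposition shows that, in operator norm,
\[
\|k_\alpha\|\le\frac1{2\sqrt\alpha},\qquad \|k_\alpha k\|\le1,\qquad k^+=\lim_{\alpha\downarrow0}k_\alpha ,
\]
and that $k^+k$ is the orthogonal projection onto $(\ker k)^\perp$. In particular $kk^+k=k$. The map $k\mapsto k^+$ is Borel, being a pointwise limit of continuous maps, so $Q$ is $(\Y_t)$-progressive. Finally, by \eqref{ref} and dominated convergence,
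\[
\int_0^tQ_s\dd\tW_s=\lim_{\alpha\downarrow0}\int_0^tk_\alpha(s,Y_s)\big(\mathrm{d}Y_s-h_1(s,Y_s)\dd s\big)\qquad\text{in }L^2(\tP).
\]
The continuous process on the left is therefore $(\Y_t)$-adapted, hence progressive.

\end{document}
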